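\documentclass[10pt]{article}
\usepackage{palatino,amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\Ol}{\mathcal{O}_{\lambda}}
\newcommand{\Om}{\mathcal{O}_{\mu}}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\LARGE\bf An elementary proof of the complete integrability of the
Gel$'$fand-Cetlin-Molev system\par}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
In 2004 Harada extracted from Molev's basis for representations of
$Sp(2n,\C)$ a completely integrable system on the generic coadjoint orbits
of $U(n,\HH)$. Her proof obtains Poisson-commutativity from a classical
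limit of the twisted Yangian, and independence from a case-by-case
comparison of differentials. We give a short proof that needs neither.
Commutativity is a trace identity. Independence follows from a dimension
count, based on Cramer's rule and the fact that a nonzero polynomial has
finitely many monic divisors. The same count proves integrability of the
reduction by $U(n-1,\HH)$ at every regular value.
\end{quote}}

\tableofcontents

\section{Introduction}

A chain of subgroups supplies a coadjoint orbit with Poisson-commuting
functions, namely the eigenvalues of the successive moment maps. For
$U(n,\C)$ these {\em Thimm functions} form a completely integrable system.
For the compact symplectic group $U(n,\HH)$ there are too few of them: a
generic orbit $\Ol$ has dimension $2n^2$ and carries only $n(n-1)/2$ Thimm
functions.

Harada \cite{Ha} found the missing functions with the help of twisted
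Yangians. Write a point of $\Ol$ as $X=AD_\lambda A^*$, with $D_\lambda$
diagonal and $A\in U(n,\HH)$, and let $(a_1,\dots,a_n)$ be the bottom row
of $A$. Her functions are
\begin{equation}\label{eq:g}
g_{n,m}(X)=|a_m|^2\quad(1\le m\le n-1),\qquad
g_{n,n}(X)=\mathrm{Re}(X_{nn}\,i),
\end{equation}
together with their analogues $g_{k,m}$ for the upper left $k\times k$
blocks of $X$. No Yangian is visible in these formul{\ae}, which suggests
the following

\begin{center}
\parbox{4.8in}{{\bf Question:} Is there an elementary reason why these
functions commute, and why there are exactly enough of them?}
\end{center}

We give such a reason, and with it new proofs of Harada's two theorems.
The first concerns the reduced spaces.

\begin{theorem}\label{thm:reduced}
Let $\Ol$ be a generic coadjoint orbit of $U(n,\HH)$, and let $\mu$ be any
regular value of the moment map for $U(n-1,\HH)$. Then
$g_{n,1},\dots,g_{n,n}$ descend to Poisson-commuting functions on
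$M_\mu=\Ol/\!/_{\mu}\,U(n-1,\HH)$, and on an open dense subset their
differentials span a space of dimension $\frac12\dim M_\mu$. For $\mu$ in
the open Weyl chamber, $\dim M_\mu=2n$ and the $n$ functions are
independent.
\end{theorem}

The second is the main theorem of \cite{Ha}.

\begin{theorem}\label{thm:main}
On every generic coadjoint orbit $\Ol$ of $U(n,\HH)$, the functions
$g_{k,m}$, $1\le m\le k\le n$, and the Thimm functions form a completely
integrable system. That is, on an open dense subset these $n^2$ functions
are smooth, Poisson-commute, and have linearly independent differentials.
\end{theorem}

The idea behind our proof of independence is to add more functions. The
number $|a_m|^2$ is the length of the vector $a_mi\bar a_m\in\R^3$, and we
also record the $i$-component of this vector. These data and the spectrum
of the upper left $(n-1)\times(n-1)$ block determine $X$ up to the action
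of $U(n-1,\HH)\times S^1$ and finitely many choices. The fibers of the
enlarged family are therefore too small for its members to be dependent,
and no Jacobian has to be computed.

Section~\ref{sec:history} discusses earlier work. The proofs are in
Section~\ref{sec:GCM} and use no result of \cite{Ha}.

\section{History}\label{sec:history}

\subsection{Integrable systems on coadjoint orbits of $U(n,\HH)$}

Guillemin and Sternberg \cite{GS}, building on Thimm's method \cite{Th},
constructed the Gel$'$fand-Cetlin system on the orbits of $U(n,\C)$. Its
completeness reflects the multiplicity-free branching from $U(n,\C)$ to
$U(n-1,\C)$. Symplectic branching has multiplicities, which Molev
\cite{Mo} resolved using the twisted Yangian $Y^-(2)$. Harada derived
\eqref{eq:g} from the classical limit of a commutative subalgebra of
$Y^-(2)$. This derivation is also her proof of commutativity; she mentions
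that a direct calculation is possible, but omits it as long. The results
reproved here are Theorems 1.1, 1.2 and 3.2 of the arXiv version of
\cite{Ha}. Her treatment of the reduced spaces concerns the case
$\dim M_\mu=2n$.

Other integrable systems exist on the same orbits. The shift of argument
method of Mishchenko and Fomenko \cite{MF} applies to all semisimple Lie
algebras; see \cite{PY} for a proof of completeness by pencils of skew
forms and Kostant's results on regular elements. Molev and Yakimova
\cite{MY} and Rybnikov and Zavalin \cite{RZ} study a Gel$'$fand-Cetlin
limit of that construction for $\mathfrak{sp}(2n,\C)$. Jovanovi\'c,
\v Sukilovi\'c and Vukmirovi\'c \cite{JSV} treat chains of symplectic
groups using Mikityuk's completeness theorem for symmetric pairs. These
works use other families of functions, and we know of no proof of
Theorem~\ref{thm:main} other than Harada's.

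\subsection{Sources of the present argument}

Several of our ingredients are borrowed. The replacement of the $|a_m|^2$
by the polynomials $f_p$ below is from \cite{Ha}. These polynomials are
integrals of Manakov's type \cite{Ma}, so their commutativity is an
instance of a classical phenomenon. Induction along a chain of subgroups
goes back to \cite{Th,GS}. Our auxiliary functions $h_m$ are, up to linear
combinations, classical counterparts of generators used in \cite{MY,RZ}.
The corner entry of the resolvent occurs in \cite{Ha} as a classical limit,
and determinants of compressed resolvents are familiar from Moser's work
\cite{Mos}. That the modulus of a polynomial determines it up to a phase
and finitely many choices is a basic fact of phase retrieval; see
\cite{BP}. What we believe to be new is Lemma~\ref{lem:fibers} and its use
to prove independence.

\section{The Gel$'$fand-Cetlin-Molev integrable system}\label{sec:GCM}

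\subsection{The construction}

Our conventions are collected in Appendix A. Put
$\tau=\mathrm{Re}\,\mathrm{tr}$, and identify $\uu(n,\HH)$ with its dual
by the pairing $\tau(XY)$. Call $X\in\uu(n,\HH)$ {\em generic} if
\[
X=AD_\lambda A^*,\qquad A\in U(n,\HH),\qquad
D_\lambda=\diag(i\lambda_1,\dots,i\lambda_n),\qquad
0>\lambda_1>\dots>\lambda_n .
\]
Both $\lambda$ and the coset $AT^n$ depend smoothly on a generic $X$, and
hence so do the functions \eqref{eq:g}. Let $E$ be the matrix unit in
position $(n,n)$. Then $g_{n,n}(X)=\tau(X\,iE)$ is the moment map of the
circle $S^1=\{\diag(1,\dots,1,e^{i\theta})\}$.

Write $X_k$ for the upper left $k\times k$ block of $X$. The
{\em Gel$'$fand-Cetlin-Molev system} on $\Ol$ consists of the $n^2$
functions
\begin{equation}\label{eq:system}
g_{k,m}(X_k)\quad(1\le m\le k\le n),\qquad\quad
\lambda_m(X_k)\quad(1\le m\le k\le n-1).
\end{equation}
Those in the second group are the Thimm functions. Theorem~\ref{thm:main}
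is the conjunction of the next two statements.

\begin{proposition}\label{prop:commute}
The functions \eqref{eq:system} Poisson-commute on the open set where all
the $X_k$ are generic.
\end{proposition}

\begin{proposition}\label{prop:indep}
Let $\Omega_\lambda\subset\Ol$ be the open set where all the $X_k$ are
generic and the functions \eqref{eq:system} have linearly independent
differentials on $\Ol$. Then $\Omega_\lambda$ is dense in $\Ol$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:commute}]
The Poisson bracket on $\uu(n,\HH)$ is
\[
\{f,f'\}(X)=\tau\big(X[\nabla f,\nabla f']\big)
=\tau\big([X,\nabla f]\,\nabla f'\big).
\]
If $f$ depends only on $X_k$, then $\nabla f\in\uu(k,\HH)$. Hence $f$
commutes with all $U(k,\HH)$-invariant functions, and the bracket of two
functions of $X_k$ may be computed in $\uu(k,\HH)$. Now $\lambda_m(X_k)$
is invariant under $U(k,\HH)$, and $g_{k,m}(X_k)$ under $U(k-1,\HH)$. So
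only the brackets $\{g_{k,l},g_{k,m}\}$ are in question, and we may take
$k=n$ and work on one generic orbit $\Ol$.

The circle $S^1$ preserves each $|a_m|^2$, so $g_{n,n}$ commutes with
these functions. For even $p$ put
\[
f_p(X)=\tau(X^pE)=\sum_{m=1}^n(-\lambda_m^2)^{p/2}\,|a_m|^2 .
\]
By Vandermonde, each $|a_m|^2$ is on $\Ol$ a linear combination of
$f_0,f_2,\dots,f_{2n-2}$ with constant coefficients. It therefore suffices
to show that the $f_p$ commute. The matrix $\sum_{r+s=p-1}X^rEX^s$ is
skew-hermitian, so it equals $\nabla f_p$, and telescoping gives
$[X,\nabla f_p]=X^pE-EX^p$. By cyclicity of $\tau$,
\begin{equation}\label{eq:trace}
\{f_p,f_q\}=\sum_{r+s=q-1}
\Big(\tau(EX^{p+s}EX^r)-\tau(EX^{p+r}EX^s)\Big),
\end{equation}
and exchanging $r$ and $s$ shows that this is zero.
\end{proof}

For independence we introduce some more functions on $\Ol$. Define
$\rho_m,h_m\in\R$ and $w_m\in\C$, for $1\le m\le n$, by
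\[
\rho_m=|a_m|^2,\qquad a_m\,i\,\bar a_m=h_m\,i+w_m\,j .
\]
They are unchanged by $a_m\mapsto a_me^{i\theta}$, so they are smooth
functions on $\Ol$. Since $A$ is unitary and
$X_{nn}=\sum_m\lambda_ma_mi\bar a_m$, we have
\begin{equation}\label{eq:linear}
\sum_{m=1}^n\rho_m=1,\qquad g_{n,m}=\rho_m\quad(m<n),\qquad
g_{n,n}=-\sum_{m=1}^n\lambda_mh_m .
\end{equation}
The block $X_{n-1}$ is conjugate to some
$\diag(i\mu_1,\dots,i\mu_{n-1})$. Write
\begin{equation}\label{eq:sigma}
\prod_{l=1}^{n-1}(t+\mu_l^2)=t^{n-1}+\sigma_1t^{n-2}+\dots+\sigma_{n-1}.
\end{equation}
By \eqref{eq:charpoly}, the $\sigma_l$ are polynomial functions of $X$. Set
\[
F=(\rho_1,\dots,\rho_{n-1},\,h_1,\dots,h_n,\,\sigma_1,\dots,\sigma_{n-1})
\colon\ \Ol\longrightarrow\R^{3n-2},
\]
and abbreviate $K=U(n-1,\HH)$.

\begin{lemma}\label{lem:fibers}
Every fiber of $F$ is a finite union of orbits of $K\times S^1$.
\end{lemma}

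\begin{proof}
The group $K$ does not change the bottom row of $A$. The circle multiplies
it on the left by $e^{i\theta}$, which fixes $\rho$ and $h$ and sends $w$
to $e^{2i\theta}w$. Both groups preserve $\sigma$. Thus $F$ is invariant.

Next, $h$ and $w$ determine the $K$-orbit of $X$. Indeed, $ai\bar a$
determines a quaternion $a$ up to a right factor $e^{i\theta}$. So two
points with the same $h$ and $w$ can be diagonalized by matrices $A$ and
$B$ with the same bottom row, and then $BA^*\in K$ carries one point to
the other. It remains to show that $F(X)$ determines $w$ up to a common
phase and finitely many choices.

For real $u$, the corner entry of
$(u-X)^{-1}=A(u-D_\lambda)^{-1}A^*$ is
\[
\big((u-X)^{-1}\big)_{nn}
=\sum_{m=1}^n\frac{u\rho_m+\lambda_mh_m\,i+\lambda_mw_m\,j}{u^2+\lambda_m^2}.
\]
Cramer's rule \eqref{eq:cramer} expresses its squared norm as a ratio of
characteristic polynomials. With $t=u^2$, this reads
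\begin{equation}\label{eq:key}
\frac{\prod_l(t+\mu_l^2)}{\prod_m(t+\lambda_m^2)}
=t\Big(\sum_m\frac{\rho_m}{t+\lambda_m^2}\Big)^2
+\Big(\sum_m\frac{\lambda_mh_m}{t+\lambda_m^2}\Big)^2
+\Big|\sum_m\frac{\lambda_mw_m}{t+\lambda_m^2}\Big|^2 .
\end{equation}
The value $F(X)$ determines every term but the last, and therefore the
last as well. So it determines $|W(t)|^2$ for all $t\ge0$, where
\[
W(t)=\sum_m\lambda_mw_m\prod_{l\ne m}(t+\lambda_l^2)\ \in\ \C[t].
\]
In other words it determines the polynomial $W\overline W$, the bar
denoting conjugation of coefficients. If this polynomial is zero, then
$W=0$. Otherwise $W=cW_0$, where $W_0$ is one of its finitely many monic
divisors and $|c|^2$ is its leading coefficient. Finally, $w$ is recovered
$\C$-linearly from $W$ by evaluating at the points $-\lambda_m^2$, because
these are distinct and nonzero.
\end{proof}

We combine this with a standard consequence of the constant rank theorem.

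\begin{lemma}\label{lem:rank}
Let a compact Lie group $L$ act smoothly on a manifold $M$, and let
$\varphi\colon M\to\R^N$ be a smooth map whose fibers are finite unions of
orbits. Then $\ker d\varphi_x=T_x(L\cdot x)$ for all $x$ in an open dense
$L$-invariant set.
\end{lemma}

\begin{proof}
The set of points near which $d\varphi$ has constant rank is open and
invariant. It is dense, since it contains any point where the rank attains
its maximum over a given open set. Near a point $x$ of this set, the fiber
through $x$ is a submanifold with tangent space $\ker d\varphi_x$. It also
coincides near $x$ with $L\cdot x$, because its finitely many other orbits
are closed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:indep}]
We use induction on $n$. For $n=1$ the system is the height function on a
$2$-sphere. Let $n\ge2$. Since
\[
\dim\Ol-\dim(K\times S^1)=2n^2-(n-1)(2n-1)-1=3n-2,
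\]
the two lemmas show that $F$ is a submersion on an open dense
$K$-invariant set. Let $V$ be the part of this set where $X_{n-1}$ is
generic, that is, where the roots of \eqref{eq:sigma} are simple and
nonzero. This is an open dense condition on $\sigma\in\R^{n-1}$, and
submersions are open maps. So $V$ is again open, dense and $K$-invariant.
On $V$ the $\sigma_l$ are smooth functions of the Thimm functions
$\mu_l=\lambda_l(X_{n-1})$, so the $n-1$ independent covectors $d\sigma_l$
have the same span as the $d\mu_l$. By \eqref{eq:linear}, it follows that
\begin{equation}\label{eq:top}
g_{n,1},\dots,g_{n,n},\ \mu_1,\dots,\mu_{n-1}
\end{equation}
have independent differentials everywhere on $V$.

Fix a $K$-orbit $Z\subset V$. The map $X\mapsto X_{n-1}$ is equivariant,
so it is a submersion from $Z$ onto a generic orbit $\Om$ of $K$. By
induction, the points $X\in Z$ with $X_{n-1}\in\Omega_\mu$ are dense in
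$Z$. At such a point, take a linear relation among the differentials of
\eqref{eq:system} and restrict it to $T_XZ$. The functions \eqref{eq:top}
are constant on $Z$ and drop out. The others are the pullbacks of the
Gel$'$fand-Cetlin-Molev functions of $\Om$, so their coefficients vanish.
The coefficients of \eqref{eq:top} then vanish because $X\in V$. Thus
$\Omega_\lambda$ meets every $K$-orbit in $V$ in a dense subset, and so it
is dense in $\Ol$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Interpretation on the reduced spaces}

An open dense subset of $\Ol$ might miss a given level of the moment map
$\Phi(X)=X_{n-1}$. However, Lemma~\ref{lem:fibers} describes every fiber
of $F$, so we can repeat the count on each reduced space.

\begin{proof}[Proof of Theorem~\ref{thm:reduced}]
The stabilizer of $X$ in $K$ consists of the matrices $AsA^*$ with
$s\in T^n$ and $s_m=1$ whenever $a_m\ne0$. It is a torus, and at a regular
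point of $\Phi$ it is finite, hence trivial. So
$M_\mu=\Phi^{-1}(K\cdot\mu)/K$, which we may assume nonempty, is a
symplectic manifold of dimension
\[
2d=2n^2-\dim K-\dim K_\mu ,
\]
where $K_\mu$ is the stabilizer of $\mu$. Invariant functions descend to
$M_\mu$ along with their brackets and flows. By the proof of
Proposition~\ref{prop:commute}, the $g_{n,m}$ commute on all of $\Ol$, and
hence on $M_\mu$.

Since $\sigma$ is constant on $M_\mu$, Lemma~\ref{lem:fibers} shows that
the fibers of
\[
(\rho_1,\dots,\rho_{n-1},h_1,\dots,h_n)\colon\ M_\mu\longrightarrow\R^{2n-1}
\]
are finite unions of $S^1$-orbits. By Lemma~\ref{lem:rank}, at each point
of an open dense set this map has rank $2d-\varepsilon$, where
$\varepsilon\in\{0,1\}$ is the dimension of the $S^1$-orbit through the
point. If $\mu$ is in the open chamber, then $\dim K_\mu=n-1$ and $d=n$.
The map is then a submersion at these points, and $g_{n,1},\dots,g_{n,n}$
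are independent by \eqref{eq:linear}.

For an arbitrary regular value we use one more observation: the $h_m$ also
commute. Indeed, they are linear combinations of the functions
\[
\tau(X^p\,iE)=-\sum_m\lambda_m(-\lambda_m^2)^{(p-1)/2}h_m,\qquad p\text{ odd},
\]
and the derivation of \eqref{eq:trace} holds verbatim for odd $p,q$ with
$iE$ in place of $E$. At a point of the open dense set above, let $P$ be
the span of the $dg_{n,m}$ and $Q$ the span of the $dh_m$. Both are
isotropic, so both have dimension at most $d$. Both contain $dg_{n,n}$,
whose span has dimension $\varepsilon$ because $g_{n,n}$ generates the
circle action. Therefore
\[
\dim P+\dim Q=\dim(P+Q)+\dim(P\cap Q)\ge(2d-\varepsilon)+\varepsilon=2d,
\]
and so $\dim P=d$.
\end{proof}

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A: On quaternionic matrices}
\addcontentsline{toc}{section}{Appendix A: On quaternionic matrices}

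We write $\HH=\C\oplus\C j$, so that $jz=\bar zj$ for $z\in\C$, and denote
the conjugate transpose by $*$. The group $U(n,\HH)=\{A:A^*A=1\}$ has
dimension $n(2n+1)$ and Lie algebra $\uu(n,\HH)=\{X:X^*=-X\}$. We embed
$U(k,\HH)$ in the upper left corner. The diagonal matrices with unit
complex entries form a maximal torus $T^n$. Every $X\in\uu(n,\HH)$ is
conjugate to a unique $D_\lambda$ with
$0\ge\lambda_1\ge\dots\ge\lambda_n$. The open Weyl chamber is given by the
strict inequalities, and there $\Ol\cong U(n,\HH)/T^n$ has dimension
$2n^2$.

Since $\mathrm{Re}(ab)=\mathrm{Re}(ba)$ in $\HH$, we have
$\tau(BC)=\tau(CB)$ for quaternionic matrices. The pairing used in
\cite{Ha} is $2\tau(XY)$; the factor only rescales $g_{k,k}$ and the
Poisson bracket.

For a square quaternionic matrix $N$, let $\Delta(N)$ be the determinant
of the complex matrix obtained by replacing each entry $z+wj$ by
$\left(\begin{smallmatrix}z&w\\-\bar w&\bar z\end{smallmatrix}\right)$.
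Then $\Delta$ is multiplicative and $\Delta(a)=|a|^2$ for $a\in\HH$. Hence,
if $X$ is conjugate to $D_\lambda$ and $u$ is real,
\begin{equation}\label{eq:charpoly}
\Delta(u-X)=\prod_m(u^2+\lambda_m^2).
\end{equation}
Suppose $N$ is an invertible $n\times n$ matrix, and let $\binom{v}{a}$,
with $a\in\HH$, be the last column of $N^{-1}$. Applying $\Delta$ to the
identity
$N\left(\begin{smallmatrix}1&v\\0&a\end{smallmatrix}\right)
=\left(\begin{smallmatrix}N_{n-1}&0\\ \ast&1\end{smallmatrix}\right)$
gives Cramer's rule in the form
\begin{equation}\label{eq:cramer}
\big|(N^{-1})_{nn}\big|^2=\Delta(N_{n-1})/\Delta(N).
\end{equation}

\end{document}
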